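\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Completeness of the Bethe ansatz for twisted Yangians]{Completeness of the nested algebraic Bethe ansatz for open spin chains with twisted Yangian symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider open spin chains with twisted Yangian symmetry $Y^\pm(\gl_N)$, with $N$ even or odd. For arbitrary finite-dimensional bulk and boundary representations and arbitrary inhomogeneities, we prove that every eigenvalue of the transfer matrix is of Bethe form. For vector and dual vector representations with generic inhomogeneities, we prove that Bethe vectors form bases of the spaces of singular vectors, except for an explicit set of $\so_{2n}$ boundary weights, where this is false. Bases are also obtained for all fundamental representations and generic boundary weights.
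\end{abstract}

\maketitle

\section{Introduction}

The algebraic Bethe ansatz turns solutions of the Bethe equations into candidate eigenvectors of a transfer matrix. It does not say whether solutions exist, whether the vectors are nonzero, or whether the whole spectrum is reached. For periodic chains this completeness problem has been settled in several forms \cite{TV1,MTV,CLV}, and a general description of the spectrum by Baxter polynomials is given in \cite{FH}.

In this paper we study it for open chains with soliton non-preserving boundaries, whose symmetry is the twisted Yangian $Y^\pm(\gl_N)$. These chains were introduced in \cite{Do} and treated by the analytic Bethe ansatz in \cite{ACDFR}. Gerrard, MacKay and Regelskis \cite{GMR} constructed their Bethe vectors for even $N$. Regelskis \cite{Re} extended the construction to odd $N$ and found recurrence relations. Both works show that a solution of the Bethe equations gives an eigenvector, possibly zero. We know of no earlier completeness theorem for these chains in higher rank. The corresponding question for their quasi-classical limit, the cyclotomic Gaudin model, was raised in \cite{ViY}.

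Our main result, Theorem \ref{T:spec}, is a converse to the eigenvalue theorems of \cite{GMR,Re}. Every eigenvalue of the transfer matrix is given by their formula, with polynomials that satisfy the Bethe equations in polynomial form. No genericity is assumed, so homogeneous chains and reducible quantum spaces are included.

One would also like the Bethe vectors of admissible solutions to span all singular vectors when the inhomogeneities are generic. In this generality the statement is false (Proposition \ref{P:fail}). For a chain of $\ell$ vector or dual vector representations, Theorem \ref{T:vec} finds the exact obstruction. Normalize the boundary weight by $\mu_n\ge0$. The ansatz is then complete up to the outer automorphism of $\so_{2n}$, with simple spectrum in each weight, unless the boundary algebra is $\so_{2n}$ and $\mu_n\in\{1,\dots,\ell\}$. Theorem \ref{T:fund} gives completeness for all fundamental representations and generic $\mu$.

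Our strategy is to send the inhomogeneities to infinity one at a time. This idea was used for Gaudin models in \cite{MV2,LMV}. Each step leads to the Bethe equations of a two-point cyclotomic Gaudin model, which we unfold to $\gl_N$ as in \cite{VaY}. We solve them by Wronskians, in the spirit of \cite{MV1,LMV}, or by a Stieltjes-type minimization. The leading term of the Bethe vector is a sum over trees, and we show that it does not vanish. Finally, treating $\mu$ as a complex parameter removes all genericity assumptions from the statement about eigenvalues.

Section 2 recalls the model and its Bethe vectors. Section 3 contains the asymptotic analysis and Section 4 the completeness theorems. Appendix A computes the leading term of a one-site Bethe vector.

\section{Definitions and preliminaries}

\subsection{Notation}

Let $N=2n$ or $2n+1$, and let $\g$ be $\so_N$ with $N\ge3$, or $\spp_N$. Upper signs refer to the orthogonal case. We use the generators $E_{ij}$, $F_{ij}$ and the transposition $t$ of \cite{GMR}. Their shift parameter is set to zero, which amounts to translating all spectral parameters. Put $V=\C^N$ and $R(u)=1-P/u$.

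The basis vector $e_k\in V$ has $\g$-weight $\ve_k$, where $\ve_{N+1-k}=-\ve_k$. Put $\alpha_k=\ve_k-\ve_{k+1}$ for $1\le k\le n$, so that $\alpha_n=2\ve_n$ when $N$ is even. Weights are ordered by the cone spanned by the $\alpha_k$. The Weyl vector is $\rho_k=(N+1\mp1)/2-k$. A shifted weight $l=\nu+\rho$ is extended to $N$ components by $l_{N+1-k}=-l_k$.

``Dominant'' means dominant integral, and $M(\nu)$ is the irreducible $\g$-module of highest weight $\nu$. Recall that $V\ot M(\nu)$ is the direct sum of those $M(\nu+\ve_i)$, $1\le i\le N$, for which $\nu+\ve_i$ is dominant, except that $i=n+1$ is omitted when $N$ is odd and $\nu_n=0$.

\subsection{The spin chain}

The quantum space is
\begin{equation}\label{M}
M=L(\la^{(1)})_{c_1}\ot\cdots\ot L(\la^{(\ell)})_{c_\ell}\ot M(\mu),
\end{equation}
where the $L(\la^{(j)})$ are finite-dimensional irreducible $\gl_N$-modules. The twisted Yangian acts by
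\[
S(u)=T(u)\Big(1-\frac{\sum e_{ij}\ot F_{ji}}{u\pm1/2}\Big)T^t(-u),\qquad
T(u)=\prod_{j=1}^{\ell}\Big(1-\frac{\sum e_{ab}\ot E^{(j)}_{ba}}{u-c_j}\Big).
\]
The transfer matrix $\tau(v)=\tr S(v)$ is even in $v$ and commutes with $\g$. It therefore preserves the space $M^\sing_\nu$ of $\g$-singular vectors of weight $\nu$, and these spaces carry its whole spectrum. Let $\eta$ be the tensor product of the highest vectors and $\nu^0$ its weight. Set
\[
\la_k(v)=\prod_j\Big(1-\frac{\la^{(j)}_k}{v-c_j}\Big),\qquad
a_k(v)=\la_k(v)\,\la_{N+1-k}(-v)\Big(1-\frac{h_k}v\Big),
\]
where $h_k=\mu_k\mp1/2$ for $k\le n$ and $h_{N+1-k}=-h_k$ for all $k$. We have $\la_k(v)/\la_{k+1}(v)=P_k(v-1)/P_k(v)$, where $P_k(v)$ is the product of the factors $v-c_j-\la^{(j)}_{k+1}-s$ over all $j$ and all integers $0\le s<\la^{(j)}_k-\la^{(j)}_{k+1}$.

\subsection{Bethe vectors}

Let $t=(t_1,\dots,t_m)$ be complex numbers with colours $1\le k_1\le\dots\le k_m\le n$. The \emph{charge} of $t$ is $\sum_a\alpha_{k_a}$, and its \emph{weight} is $\nu^0$ minus the charge. Define
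\begin{equation}\label{Q}
Q_k(v)=\prod_{k_a=k}(v-t_a)\quad(k<N/2),\qquad
Q_n(v)=\prod_{k_a=n}(v^2-t_a^2)\quad(N=2n),
\end{equation}
and put $Q_0=1$ and $Q_{N-k}(v)=Q_k(-v)$. Let
\begin{equation}\label{La}
\La(v;Q)=\sum_{k=1}^N\La_k(v),\qquad
\La_k(v)=a_k(v)\,\frac{Q_{k-1}(v-1)\,Q_k(v+1)}{Q_{k-1}(v)\,Q_k(v)} .
\end{equation}
Note that $\La_{N+1-k}(v)=\La_k(-v)$.

We call $t$ \emph{admissible} if two conditions hold. First, each $Q_kQ_{k+1}$ has simple roots, no two of which differ by $1$. Second, $t_a\notin\{0,\pm\frac12,\pm c_j\}$ and $a_k(t_a)\neq0$ for all $a,j,k$. The Bethe equations are
\begin{equation}\label{BE}
\La_k(v)/\La_{k+1}(v)=-1\quad\text{at each root of }Q_k,\qquad 1\le k\le n.
\end{equation}
With products taken in increasing lexicographic order, the Bethe vector is
\begin{multline}\label{BV}
\Psi(t)=\langle k_1,\dots,k_m|\prod_a\Big(S_a(t_a)\prod_{b>a}R^t_{ab}(-t_a-t_b)\Big)\\
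\times\prod_{a<b}R_{ba}(t_b-t_a)\,|k_1+1,\dots,k_m+1\rangle\cdot\eta .
\end{multline}
We refer to the auxiliary copies of $V$ as \emph{lines}. Trace formulas of this kind are due to \cite{GMR,Re}. As the ordering conventions matter below, we check \eqref{BV} against the nested definition.

\begin{lemma}\label{L:nest}
On the admissible set, $\Psi(t)$ is holomorphic and equals the nested Bethe vector of \cite{GMR,Re} times a nowhere vanishing scalar.
\end{lemma}

\begin{proof}
By the reflection equation, we may move the product of the $R_{ba}$ to the far left, which reverses the order of the $S_a$. The lines of colour less than $n$ now act first. They act on the vacuum sector, so their indices remain at most $n$. Each line of colour $n$ then enters with index $n+1$, crosses all earlier lines through factors $R^t$, and meets its own $S$. At the end all indices must be at most $n$.

The factor $R^t$ is trivial on a pair of indices $i>N-n$, $j>n$. Reading the product backwards, we see that every line has index at most $N-n$ after its $S$, and every line of colour $n$ has index greater than $n$ before its $S$. Hence only the blocks $A$ and $B$ contribute.

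Read the block $B(u)$ of each line of colour $n$ as a covector in two auxiliary spaces. The factors $R(u-t_a)$ on its left and $R^t(-u-t_a)$ on its right become those of the nested monodromy matrix. We obtain the top-level creation operator applied to the trace formula for the residual $Y(\gl_n)$-chain. The factors $R_{ba}$ with $k_a=k_b$ contribute the scalars $1-(t_b-t_a)^{-1}$.

The creation operator is holomorphic at admissible points. The same holds for the $Y(\gl_n)$ vector by \cite[Corollary 3.2, Theorem 3.5]{TV2}, which show that it has no poles between non-adjacent colours.
\end{proof}

\begin{thrm}[{\cite[Theorems 4.3, 4.4]{GMR}, \cite[Section 3]{Re}}]\label{T:known}
If $t$ is an admissible solution of \eqref{BE}, then $\tau(v)\Psi(t)=\La(v;Q)\Psi(t)$.
\end{thrm}

Let $\Omega$ be the Casimir element, normalized to act on $M(\nu)$ as $|\nu+\rho|^2$.

\begin{lemma}\label{L:cas}
There is a constant $K$, depending only on $M$, such that
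\[
\tau(v)=N+(K+\Omega)v^{-2}+\cdots,\qquad \La(v;Q)=N+(K+|\nu+\rho|^2)v^{-2}+\cdots
\]
for every $t$ of weight $\nu$. Hence the Bethe vector of an admissible solution of dominant weight is singular.
\end{lemma}

\begin{proof}
Write $S(v)$ as a product of factors $1+X_av^{-1}+Y_av^{-2}+\cdots$. The traces $\tr Y_a$ and $\tr X_a^2$ are scalars, and $\tr X_aX_b=\tr X_bX_a$. So, up to a scalar, the $v^{-2}$ coefficient of $\tau$ is $\frac12\tr(\sum X_a)^2=\frac12\sum F_{ij}F_{ji}$.

Next, $\La_k=1-H_k/v+\cdots$ with $H_k=l_k+k-(N+1)/2$ and $l=\nu+\rho$. If $d=\sum_k\deg Q_k$, then $\prod\La_k=(1-dv^{-2}+\cdots)\prod a_k$ and $d=\sum kH_k+\mathrm{const}$. The $v^{-2}$ coefficient of $\La$ is therefore
\[
\tfrac12\sum H_k^2-\sum kH_k+\mathrm{const}=|\nu+\rho|^2+\mathrm{const}.
\]
The two constants agree because $\tau(v)\eta=\La(v;1)\eta$. Finally, a vector of dominant weight $\nu$ on which $\Omega=|\nu+\rho|^2$ is singular.
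\end{proof}

\section{Asymptotic identities}

In this section $M=(\wedge^pV)_c\ot M'$, where $M'$ has the form \eqref{M} and $1\le p<N$. We let $c\to+\infty$.

\subsection{Limit of the Bethe equations}

Take $t=t'\cup cx$. Here $t'$ is admissible for $M'$ and has weight $\nu'$, and $x$ consists of $r$ coloured numbers. Put $l=\nu'+\rho$, and let $\nu$ be the weight of $t$. Form polynomials $q_k(z)$ from $x$ as in \eqref{Q}. Call $x$ admissible if each $q_kq_{k+1}$ has simple roots, all different from $0$ and $\pm1$.

As $c\to\infty$, the equations \eqref{BE} for $t'$ tend to those of $M'$. Take the logarithm of the equation for a root $cz$ of $Q_k$ and multiply it by $cz$. Its limit is
\begin{equation}\label{G}
z\Big(\frac{q_k''}{q_k'}-\frac{q_{k-1}'}{q_{k-1}}-\frac{q_{k+1}'}{q_{k+1}}-\frac{\delta_{kp}}{z-1}-\frac{\delta_{k,N-p}}{z+1}\Big)=l_k-l_{k+1}-1
\quad\text{when }q_k(z)=0.
\end{equation}
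By symmetry, the equations \eqref{G} for $k\le n$ imply those for $k>n$.

\begin{lemma}\label{L:def}
Let $t'$ and $x$ be isolated admissible solutions of the Bethe equations of $M'$ and of \eqref{G}, respectively. For all large $c$, the chain $M$ has an isolated admissible solution $t'(c)\cup cx(c)$ with $t'(c)\to t'$ and $x(c)\to x$. Its eigenvalue tends pointwise to that of $t'$.
\end{lemma}

\begin{proof}
The rescaled equations form a square system that is holomorphic in $1/c$. At $1/c=0$ it splits into the two given systems. An isolated zero of such a system persists under perturbation, and the nearby zeros are isolated. The last claim follows from \eqref{La}.
\end{proof}

\begin{lemma}\label{L:fin}
Put $\hat l=\nu+\rho$. The system \eqref{G} has finitely many admissible solutions of a given charge in each of the following cases:
\begin{enumerate}
\item $\hat l_1\ge\dots\ge\hat l_N$;
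\item $\g=\so_{2n}$, $\nu$ is dominant, $\nu_n\ne-1$ and $\deg q_n\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow \cite[Lemma 2.1]{MV1}. An infinite solution set is unbounded. Choose a sequence of solutions along which $r_k$ roots of $q_k$ tend to infinity and the others stay bounded. Let $J$ be a maximal interval on which $r_k>0$. Adding \eqref{G} over the escaping roots with $k\in J$ gives, in the limit,
\[
\sum_{k\in J}r_k(\hat l_k-\hat l_{k+1})+\sum_{k\in J}r_k(r_k-r_{k+1})=0 .
\]
The second sum is positive, which settles (1).

In case (2), only the term $k=n$ of the first sum can be negative, and then $r_n=2$. If $J=\{n\}$, the identity reads $4\nu_n+4=0$. Otherwise $r_{n-1}=r_{n+1}\ge1$, and the three middle terms add up to at least $2(\hat l_{n-1}+\hat l_n)>0$.
\end{proof}

\subsection{Limit of the Bethe vector}

\begin{lemma}\label{L:tree}
The function $c^r\Psi(t'\cup cx)$ is holomorphic at $1/c=0$ for admissible $t'$ and $x$. Its value there is
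\begin{equation}\label{lead}
w(x)\ot\Psi(t')+(\text{terms whose weight in $M'$ is lower than }\nu'),
\end{equation}
where $w(x)=\lim c^r\Psi(cx)$ is computed with $M'$ trivial.
\end{lemma}

\begin{proof}
Suppose first that all the numbers $\pm t'_a$ are distinct, and likewise all the $\pm x_a$. Call a line large if it carries a root $cx_a$. In \eqref{BV}, write each $S_a$ as the monodromy matrix of $M'$ placed between two Lax operators of the new site. Every factor that involves a large line or the new site is $1+O(1/c)$. Expand the product of these factors.

To each term attach a graph. Its vertices are the large lines, the new site $0$, and one vertex $*$ that stands for $M'$ and all other lines. Each $O(1/c)$ part chosen in the term is an edge. All factors conserve the $\g$-weight, and a nonempty set of lines has nonzero charge. So in a nonzero term every large line is connected to $0$ or to $*$, and there are at least $r$ edges.

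If there are exactly $r$ edges, the graph consists of two trees, rooted at $0$ and at $*$. The weight in $M'$ is then $\nu'$ minus the charge of the tree at $*$. The terms in which that tree is trivial add up to $w(x)\ot\Psi(t')$.

By Lemma \ref{L:nest}, the function is holomorphic for $1/c\ne0$ near every admissible point. The points not yet covered form a set of codimension two, so Hartogs' theorem completes the proof.
\end{proof}

A choice of signs $\sigma\in\{+,-\}^r$ turns $x$ into a configuration $\sigma x$ with colours $1,\dots,N-1$. A root with sign $+$ is kept, and a root $z$ of colour $k$ with sign $-$ becomes $-z$ of colour $N-k$. Let $n(\sigma)$ be the number of roots of colour $n$ with sign $-$. We prove in Appendix A that
\begin{equation}\label{w}
w(x)=\sum_\sigma(\pm1)^{n(\sigma)}\omega(\sigma x),\qquad
\omega=\sum\ \prod_{b=1}^p\ \prod_{a=b}^{i_b-1}\frac1{z^{b}_{a-1}-z^{b}_a}\ e_{i_1}\wedge\dots\wedge e_{i_p}.
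\end{equation}
The second sum runs over all ways to distribute the configuration into $p$ possibly empty chains $z^b_b,\dots,z^b_{i_b-1}$. Here $z^b_a$ has colour $a$, and $z^b_{b-1}=1$.

For $p=N-1$, formula \eqref{cauchy} below reduces $\omega$ to a single chain, read downwards from colour $N-1$. Hence $x\mapsto-x$ turns \eqref{G}, and up to sign the coefficients of $w$, into those for $p=1$.

\subsection{A vector site}

\begin{prop}\label{P:vec}
Let $p\in\{1,N-1\}$ and $M(\nu)\subset V\ot M(\nu')$. If $\g=\so_{2n}$ and $\nu_n\in\Z$, assume that $\nu_n,\nu'_n\ge0$ and $(\nu'_n,\nu_n)\ne(1,0)$. Then \eqref{G} has an isolated admissible solution $x$ leading to the weight $\nu$, and $w(x)\ne0$.
\end{prop}

\begin{proof}
By Lemma \ref{L:fin}, any such solution is isolated. We may take $p=1$, and absorb the $\delta$-terms of \eqref{G} by redefining $q_0=z-1$ and $q_N=z+1$.

Write $\nu=\nu'+\ve_i$. Put $g=-l_i$, except that $g=1/2$ when $\ve_i=0$. Define
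\[
x_0=1,\qquad x_k=x_{k-1}\,\frac{l_k+g-1}{l_k+g}.
\]
If $q_{k-1}=z-x_{k-1}$ and $q_k=z-x_k$, the equation of colour $k$ becomes
\begin{equation}\label{lin}
x_k\,q'_{k+1}(x_k)/q_{k+1}(x_k)=l_{k+1}+g .
\end{equation}
This holds when $q_{k+1}=z-x_{k+1}$. For every $x_k$ used below, the decomposition rule for $V\ot M(\nu')$ gives $l_k+g>1$. Thus $1>x_1>x_2>\dots>0$.

\emph{Case 1: $i\le N-n$.} Take $q_k=z-x_k$ for $k<i$, and no other roots. For $k=i-1$, both sides of \eqref{lin} equal $0$, or $1/2$ when $\ve_i=0$. The sum \eqref{w} has a single nonzero term.

In the other cases $i=N+1-j$ with $j\le n$, and $g=l_j$. We take $q_k=z-x_k$ for $k<j$.

\emph{Case 2: $N=2n$ and $j=n$.} By hypothesis $g\ne0,1$. Put $q_n=z^2-y^2$ with $y^2=x_{n-1}^2(g-1)/g$. Direct substitution verifies \eqref{lin} for $k=n-1$ and \eqref{G} for $k=n$. We have $y^2<1$ if $g>0$. If $g<0$, then $2g$ is odd, so $(g-1)/g$ is not a rational square and $y^2\neq1$. Finally, $w$ is a nonzero multiple of $(x_{n-1}-y)^{-1}\pm(x_{n-1}+y)^{-1}\ne0$.

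\emph{Case 3: $j<N/2$.} Now $g>1$ and $|l_k|<g-1$ for $j<k\le N-j$. Moreover $|l_k|\le g-2$ for $j<k\le n$. For $j\le k\le N-j$ put
\begin{gather*}
q_k=z^2+(B_k-A_k)z-\kappa A_kB_k,\qquad \kappa=\frac{(2g-1)^2}{4g(g-1)}>1,\\
A_j=x_{j-1}\frac{2g-2}{2g-1},\qquad A_k=A_{k-1}\frac{g+l_k-1}{g+l_k},\qquad B_k=A_{N-k}.
\end{gather*}
Then $q_{N-k}(z)=q_k(-z)$ and $B_k=B_{k-1}(g-l_k)/(g-l_k-1)$.

We first check admissibility. The roots of $q_k$ are real, with $x_k^-<0<x_k^+$. Since $q_k(\kappa A_k)>0$, we have $x_k^+<\kappa A_k<x_{j-1}\le1$, and by symmetry $x_k^->-1$. For $j<k\le N-j$, write $A=A_{k-1}$ and $B=B_{k-1}$. The resultant $D_k$ of $q_{k-1}$ and $q_k$ equals $-\kappa AB\,(g+l_k)^{-2}(g-l_k-1)^{-2}$ times
\[
(g^2-l_k^2)B^2+\big((g-1)^2-l_k^2\big)A^2+\Big(2g(g-1)-2l_k^2-\frac{l_k^2}{g(g-1)}\Big)AB .
\]
All three coefficients are positive because $|l_k|<g-1$. Hence $D_k\ne0$.

We next check \eqref{G}. By continuity, we may perturb $l$ so that its components are distinct. Put
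\[
f_0=z^g-z^{g-1},\qquad f_j=z^{1-g}+\gamma z^{-g},\qquad f_k=z^{-l_k}\quad(k\ne0,j).
\]
Let $W_k$ be the Wronskian of $f_0,\dots,f_k$ with respect to $\partial=z\,d/dz$. By the Vandermonde formula, for a suitable $\gamma$ and all $k\le N-j$, $W_k$ is a nonzero multiple of $z^{g-1-l_1-\dots-l_k}q_k$. Jacobi's identity expresses $W_{k-1}W_{k+1}$ as the Wronskian of $W_k$ and another function. Therefore $\partial^2W_k/\partial W_k=\partial\log(W_{k-1}W_{k+1})$ at the roots of $q_k$. This is \eqref{G}.

It remains to compute $w$. In \eqref{w}, the chain passes through a root $x_k^{s_k}$ at colour $k$ and through $-x_k^{-s_k}$ at colour $N-k$, for $j\le k\le n$. Put
\[
G_k(s,s')=\frac1{(x_{k-1}^s-x_k^{s'})(x_{k-1}^{-s}-x_k^{-s'})}.
\]
Let $\epsilon(s)=1$ in the orthogonal case and $\epsilon(s)=s$ in the symplectic case. Up to a nonzero factor, the coefficient of $w$ is
\[
\sum_{s_j,\dots,s_n}\frac{\epsilon(s_n)}{x_{j-1}-x_j^{s_j}}\prod_{k=j+1}^nG_k(s_{k-1},s_k)
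=\sum_s\frac{\epsilon(s)}{x_{j-1}-x_j^s}\ \prod_{k=j+1}^n\big(G_k(+,+)\pm G_k(+,-)\big).
\]
The sum on the right is $2g/x_{j-1}$ in the orthogonal case and $(x_j^+-x_j^-)/q_j(x_{j-1})$ in the symplectic case. With $A'=A_k$ and $B'=B_k$,
\begin{align*}
G_k(+,+)-G_k(+,-)&=-(x_{k-1}^+-x_{k-1}^-)(x_k^+-x_k^-)/D_k,\\
G_k(+,+)+G_k(+,-)&=-\big(2\kappa(AB+A'B')+(A-B)(A'-B')\big)/D_k .
\end{align*}
The first expression is nonzero. So is the second, because $\kappa>1$ and
\[
AB'+A'B=AB+A'B'+\frac{AB}{(g+l_k)(g-l_k-1)}\le\tfrac32AB+A'B'.\qedhere
\]
\end{proof}

\subsection{A fundamental site}

For a $p$-element subset $I\subset\{1,\dots,N\}$, let $e_I\in\wedge^pV$ be the corresponding basis vector and $\ve_I$ its $\g$-weight.

\begin{prop}\label{P:fund}
For $(l_1,\dots,l_n)$ outside a proper algebraic subset of $\C^n$, the system \eqref{G} has isolated admissible solutions $x^I$, one for each $I$, with $\nu=\nu'+\ve_I$, such that the vectors $w(x^I)$ form a basis of $\wedge^pV$.
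\end{prop}

\begin{proof}
The set of $l$ with this property is constructible. It therefore suffices to treat $l=s\chi$, where $\chi_1>\dots>\chi_N$ is real and antisymmetric and $s$ is sufficiently large.

Fix $I$. For $1\le a<N$, let $X_a$ be a set of $\min(a,p)-|I\cap[1,a]|$ real variables, with $r$ variables in all, and let $X_0=X_N=\emptyset$. For $1\le a\le N$, let $Y_a$ be $X_{a-1}$ with $0$ added if $a\le p$. Let $Z_a$ be $X_a$ with $\infty$ added if $a\in I$. Then $|Y_a|=|Z_a|$.

Consider the open convex chamber on which, for every $a$, these two sets alternate as $y_1<z_1<y_2<z_2<\cdots$. The chamber is nonempty. Indeed, move $p$ particles from the positions $1,\dots,p$ to $I$ by unit steps without collisions, and take for $X_a$ the times of the steps $a\to a+1$.

Substitute the points $1-\xi$, for $\xi\in X_a$, as the roots of colour $a$ in $\omega$. A distribution into chains amounts to a bijection $Y_a\to Z_a$ for each $a$. Changing one bijection by a transposition exchanges the tails of two chains. Up to sign, the coefficient of $e_I$ is therefore a product of Cauchy determinants:
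\begin{equation}\label{cauchy}
\omega_I=\prod_a\det\Big[\frac1{z-y}\Big]_{z\in Z_a,\ y\in Y_a}
=\pm\frac{\prod_a\Delta(X_a)^2}{\prod_{\xi\in X_p}\xi\ \prod_a\prod_{\xi\in X_a,\,\xi'\in X_{a+1}}(\xi-\xi')} .
\end{equation}
Here $\Delta$ is the Vandermonde product, and the row $z=\infty$ consists of ones.

On the chamber, the modulus of each determinant is $\prod_{z_i<\infty}(z_i-y_i)^{-1}$ times the cross-ratios
\[
\frac{(z_j-z_i)(y_j-y_i)}{(z_j-y_i)(y_j-z_i)}\ge1,\qquad i<j.
\]
Let $\delta$ be the smallest gap in the alternating sequences, and let $\xi_{\max}$ be the largest variable. Keeping at most one cross-ratio, we get $|\omega_I|\ge\delta^{-1}\xi_{\max}^{1-r}$. Consequently
\[
\Phi=\log|\omega_I|+\sum_a(\chi_a-\chi_{a+1})\sum_{\xi\in X_a}\xi
\]
has compact sublevel sets in the chamber.

Now let $q_a$ have the roots $1-\xi/s$ for $\xi\in X_a$, and $-1+\xi/s$ for $\xi\in X_{N-a}$. For real roots, \eqref{G} is the critical point equation of
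\begin{multline*}
\sum_a\log\Big|\frac{\operatorname{disc}q_a}{\operatorname{res}(q_a,q_{a+1})}\Big|-\log|q_p(1)\,q_{N-p}(-1)|\\
-\sum_a(l_a-l_{a+1}-1)\log|q_a(0)| .
\end{multline*}
This function is invariant under $q_a(z)\leftrightarrow q_{N-a}(-z)$, so critical points of its restriction to symmetric configurations solve \eqref{G}. By \eqref{cauchy}, the restriction is $2\Phi+\mathrm{const}(s)+O(1/s)$, locally uniformly. For large $s$ it thus has a local minimum $\xi(s)$ in a fixed compact part of the chamber. This gives an admissible solution $x^I$, which is isolated by Lemma \ref{L:fin}.

Each of the $r$ factors in a term of \eqref{w} is $O(s)$, and it is $O(1)$ if it joins a point near $1$ to a point near $-1$. All chains start at $1$. So only the choice of $\sigma$ that places every point near $1$ contributes at order $s^r$. Hence
\[
s^{-r}w(x^I)=\pm\,\omega_I(\xi(s))\,e_I+O(1/s),
\]
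where $|\omega_I(\xi(s))|$ is bounded away from zero. These vectors form a basis for large $s$.
\end{proof}

\subsection{The exceptional step for $\so_{2n}$}

Let $\g=\so_{2n}$ and $\mu_n\in\Z_{\ge0}$. For any chain \eqref{M} and any $t$ of weight $\nu$, put $U=P_nQ_{n-1}$ and
\[
\varphi(v)=b(v)\,\frac{U(v-\frac12)\,U(-v-\frac12)}{Q_n(v-\frac12)\,Q_n(v+\frac12)},\qquad
b(v)=\begin{cases}\prod_{j\in\Z,\ |j|<\mu_n}(v-j),&\mu_n>0,\\ 1/v,&\mu_n=0.\end{cases}
\]
This function is odd, has degree $2\nu_n-1$, and satisfies
\[
\La_n(v)/\La_{n+1}(v)=\varphi(v-\tfrac12)/\varphi(v+\tfrac12).
\]
For an admissible solution, \eqref{BE} says that the residues of $\varphi$ at $u-\frac12$ and $u+\frac12$ cancel, for each root $u$ of $Q_n$. The coefficient of $v^{-1}$ in the expansion at infinity is therefore
\begin{equation}\label{res}
[v^{-1}]\,\varphi=0\quad(\mu_n>0),\qquad [v^{-1}]\,\varphi=\Res_{v=0}\varphi\quad(\mu_n=0).
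\end{equation}

\begin{prop}\label{P:fail}
Let $\g=\so_{2n}$ and $\mu_n\in\Z_{>0}$. For any bulk representations and any inhomogeneities, \eqref{BE} has no admissible solution of a weight with $\nu_n=0$.
\end{prop}

\begin{proof}
The function $\varphi$ would have degree $-1$, contradicting \eqref{res}.
\end{proof}

When $\mu_n=0$, the step excluded in Proposition \ref{P:vec} can be made, and in two ways.

\begin{prop}\label{P:double}
Let $\g=\so_{2n}$ and $\mu_n=0$, and let every site of $M$ be $V$ or $\wedge^{N-1}V$. Let $t'$ be an isolated admissible solution for $M'$, of dominant weight $\nu'$ with $\nu'_n=1$, such that $\Psi(t')\ne0$. For large $c$, the chain $M$ has two isolated admissible solutions of weight $\nu'-\ve_n$ with nonzero Bethe vectors. Their eigenvalues are distinct, and both tend pointwise to that of $t'$.
\end{prop}

\begin{proof}
As before, we may take $p=1$. Form $\varphi$ from $t'$ and scale it so that $\varphi=v+Cv^{-1}+\cdots$. Here $P_n=1$, and $Q_{n-1}(-\frac12)\ne0$ by admissibility. So $C\ne0$ by \eqref{res}.

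Add to $t'$ the roots $cx_1,\dots,cx_{n-1}$ of colours $1,\dots,n-1$, and one root $y=c^{1/2}\zeta_0$ of colour $n$. The limiting equations for $t'$ are unchanged. Those for the $x_k$ are \eqref{G} with $q_n=z^2$. They determine the ratios $x_k/x_{k-1}$ successively, starting from $k=n-1$. Their unique solution is that of Case 2 above, with $g=1$.

Let $\La^\circ_k$ and $\La^\circ$ be given by \eqref{La} with the root $y$ omitted, and put
\[
E(v)=\frac{(2v+1)\,\La_n^\circ(v)}{(2v-1)\,\La^\circ_{n+1}(v)} .
\]
The equation for $y$ is $E(y)=1$. At $v=c^{1/2}\zeta$, the roots $t'$ contribute $1+2C/v^3+O(v^{-4})$ to $E$. The root $u=cx_{n-1}$ contributes $1-2v/\big((v-u)(v+u+1)\big)$. Hence
\begin{equation}\label{E}
c^{3/2}\big(E(v)-1\big)\longrightarrow 2C/\zeta^3+2\zeta/x_{n-1}^2 .
\end{equation}
The limiting equation $\zeta_0^4=-Cx_{n-1}^2$ gives two nonzero values of $\zeta_0^2$. The limiting system is triangular and these solutions are isolated. They persist as in Lemma \ref{L:def}, now with small parameter $c^{-1/2}$, and both eigenvalues tend to that of $t'$.

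For non-vanishing, repeat the proof of Lemma \ref{L:tree} for the component of $\Psi$ along $e_{n+1}\ot M'$. Edges joining the line of $y$ to $*$ are $O(c^{-1/2})$, and all other edges are $O(1/c)$. The lines of colours $1,\dots,n-1$ need $n-1$ edges of the second kind. With no further such edge, the tree at $0$ contains only these lines and cannot turn $e_1$ into $e_{n+1}$. So every contributing term has at least $n$ such edges, and edges of the first kind make a term subleading. Therefore $c^n$ times this component tends to $\Psi(t')$ times the coefficient of $w$ from Case 2 at $y=0$. That coefficient is nonzero.

To separate the eigenvalues, use the identity
\[
\La-\La^\circ=(2v-1)\,\La^\circ_{n+1}\,\frac{E(v)-1}{v^2-y^2}.
\]
By \eqref{E}, at $v=c^{1/2}\zeta$ we have
\[
c^2(\La-\La^\circ)\longrightarrow\frac{4(\zeta^2+\zeta_0^2)}{x_{n-1}^2\,\zeta^2}.
\]
Since $\La^\circ$ is even in $v$, its expansion at $v=c^{1/2}\zeta$ involves only integer powers of $c^{-1}$. The coefficient of $c^{-1}$ does not depend on the positions of the roots. For $t'$ this is Lemma \ref{L:cas}, and the contribution of the $x_k$ telescopes. The coefficient of $c^{-2}$ is continuous in $(t',x)$, which have the same limits for both solutions. So the two functions $\La^\circ$ differ by $o(c^{-2})$, whereas the two functions $\La$ differ at order $c^{-2}$.
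\end{proof}

\section{Completeness of the Bethe ansatz for $Y^\pm(\gl_N)$}

We say that the ansatz is \emph{complete in weight $\nu$} if there are isolated admissible solutions of \eqref{BE} whose Bethe vectors form a basis of $M^\sing_\nu$. ``Generic'' means outside a proper algebraic subset.

By Chevalley's theorem, the set of $(c_1,\dots,c_\ell)$ for which the ansatz is complete is constructible. This remains true if we also require distinct eigenvalues. To prove either property generically, it thus suffices to prove it for generic $(c_2,\dots,c_\ell)$ and all sufficiently large $c_1$.

\subsection{Chains of vector representations}

For $\g=\so_{2n}$, an element of $O_{2n}\setminus SO_{2n}$ changes the signs of $\mu_n$ and $\nu_n$ and intertwines the transfer matrices. We therefore normalize $\mu_n\ge0$ in this subsection. When $\mu_n=0$, we consider only weights with $\nu_n\ge0$, from which the others follow by this symmetry.

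\begin{thrm}\label{T:vec}
Let every site be $V$ or $\wedge^{N-1}V$.
\begin{enumerate}
\item Suppose that $\g$ is $\spp_{2n}$ or $\so_{2n+1}$, or that $\g=\so_{2n}$ and $\mu_n\notin\{1,\dots,\ell\}$. For generic $c_1,\dots,c_\ell$, the ansatz is complete in every weight, and $\tau(v)$ has simple spectrum on each $M^\sing_\nu$.
\item Suppose that $\g=\so_{2n}$ and $\mu_n\in\{1,\dots,\ell\}$. Then there is a weight $\nu$ with $M_\nu^\sing\ne0$ in which \eqref{BE} has no admissible solution, for any $c_1,\dots,c_\ell$.
\end{enumerate}
\end{thrm}

\begin{proof}
For (2), take $\nu=\mu-\mu_n\ve_n+(\ell-\mu_n)\ve_1$ and apply Proposition \ref{P:fail}.

We prove (1) by induction on $\ell$; for $\ell=0$ the basis is $\eta$. We have $\dim M^\sing_\nu=\sum\dim M'^{\,\sing}_{\nu'}$, summed over those $\nu'$ for which $M(\nu)\subset V\ot M(\nu')$. Take the solutions $t'$ given by the induction hypothesis. By Proposition \ref{P:vec} and Lemmas \ref{L:def} and \ref{L:tree}, each extends for large $c_1$ to an isolated admissible solution of weight $\nu$ with nonzero Bethe vector.

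The hypothesis of Proposition \ref{P:vec} fails only if $\g=\so_{2n}$, $\mu_n=\nu_n=0$ and $\nu'=\nu\pm\ve_n$. The spaces $M'^{\,\sing}_{\nu\pm\ve_n}$ then have equal dimensions. Proposition \ref{P:double} supplies two solutions for each $t'$ of weight $\nu+\ve_n$, and we do not use $\nu-\ve_n$. In every case we obtain $\dim M_\nu^\sing$ nonzero eigenvectors, which are singular by Lemma \ref{L:cas}.

It remains to see that their eigenvalues are distinct. The limits of these eigenvalues are the eigenvalues of the $t'$. For equal $\nu'$, these differ by induction. For different $\nu'$, they differ by Lemma \ref{L:cas}, since the weights $\nu'$ that we use have different values of $|\nu'+\rho|^2$. Two solutions that come from the same $t'$ are separated by Proposition \ref{P:double}.
\end{proof}

\begin{rmk}
Part (1) covers the alternating chain of \cite{Do} with generic inhomogeneities. As the spectrum is simple, the Bethe vectors in (1) diagonalize every operator that commutes with $\g$ and $\tau(v)$.
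\end{rmk}

\subsection{Chains of fundamental representations}

\begin{thrm}\label{T:fund}
Let the sites be $\wedge^{p_1}V,\dots,\wedge^{p_\ell}V$, and let $L$ be their tensor product. There is a nonzero polynomial $f$ on $\C^n$ with the following property. If $\mu$ is dominant, $f(\mu)\ne0$ and $c_1,\dots,c_\ell$ are generic, then the ansatz is complete in every weight. Moreover, $\dim M^\sing_{\mu+\beta}=\dim L[\beta]$, where $L[\beta]$ is the subspace of $\g$-weight $\beta$.
\end{thrm}

\begin{proof}
All weights met in the induction lie in $\mu+\Sigma$, for a finite set $\Sigma$ independent of $\mu$. Choose $f$ so that $f(\mu)\ne0$ forces them all to be dominant and to satisfy Proposition \ref{P:fund}.

Suppose that $M'$ has solutions $t'$, indexed by $(I_2,\dots,I_\ell)$, with linearly independent Bethe vectors. Lemma \ref{L:def} extends each $t'$ by each $x^{I_1}$. The limits \eqref{lead} are linearly independent. Indeed, given a relation among them, choose a maximal $\nu'$ that occurs in it and project onto weight $\nu'$ in $M'$. This gives a relation among the independent vectors $w(x^{I_1})\ot\Psi(t')$.

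For large $c_1$ we thus obtain $\dim L[\beta]$ independent Bethe vectors of weight $\mu+\beta$. They are singular by Lemma \ref{L:cas}. Since $\dim M^\sing_{\mu+\beta}\le\dim L[\beta]$, they form a basis.
\end{proof}

\subsection{The spectrum of an arbitrary chain}

Put $\Pi_k(v)=P_k(v)P_{N-k}(-v-1)$. For admissible $t$, the equations \eqref{BE} are equivalent to the condition that, for $1\le k\le n$, the polynomial $Q_k(v)$ divides
\begin{multline}\label{div}
(v-h_k)\,\Pi_k(v-1)\,Q_{k-1}(v-1)\,Q_k(v+1)\,Q_{k+1}(v)\\
+(v-h_{k+1})\,\Pi_k(v)\,Q_{k-1}(v)\,Q_k(v-1)\,Q_{k+1}(v+1).
\end{multline}
This condition makes sense for all tuples \eqref{Q}. We call such a tuple a \emph{polynomial solution} if it satisfies the condition.

\begin{thrm}\label{T:spec}
Let $M$ be any chain \eqref{M}, with arbitrary dominant $\la^{(1)},\dots,\la^{(\ell)},\mu$ and arbitrary $c_1,\dots,c_\ell\in\C$. Let $d=\dim M^\sing_\nu$. There exist polynomial solutions $Q^{(1)},\dots,Q^{(d)}$, of weights at least $\nu$, such that
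\begin{equation}\label{char}
\det\big(X-\tau(v)\big)\big|_{M^\sing_\nu}=\prod_{s=1}^d\big(X-\La(v;Q^{(s)})\big).
\end{equation}
If $\nu_n\ge0$, which is automatic unless $\g=\so_{2n}$, they all have weight exactly $\nu$.
\end{thrm}

\begin{proof}
\emph{Step 1: fundamental sites and complex $\mu$.} Keep the notation of Theorem \ref{T:fund} and fix $\beta$. For $\mu\in\C^n$, let $\widetilde M$ be the chain in which $M(\mu)$ is replaced by the Verma module with highest vector $1_\mu$. Let $\mathfrak n_-\subset\g$ be the negative nilpotent subalgebra. The map $y\mapsto y\ot1_\mu$ identifies $L[\beta]$ with the weight $\mu+\beta$ part of $\widetilde M/\mathfrak n_-\widetilde M$.

The transfer matrix induces an operator $\tilde\tau(v)$ on $L[\beta]$. Its entries are polynomial in $\mu$, because $y\ot F1_\mu\equiv-Fy\ot1_\mu$ for $F\in\mathfrak n_-$. For dominant $\mu$, the space $M^\sing_{\mu+\beta}\cong(M/\mathfrak n_-M)_{\mu+\beta}$ is a quotient of $L[\beta]$, compatibly with the transfer matrices. For the parameters of Theorem \ref{T:fund}, the quotient map is an isomorphism.

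The weight $\beta$ prescribes the degrees of $Q_1,\dots,Q_n$. Let $\mathbb P$ be the product of the projective spaces of polynomials of at most these degrees, with $Q_n$ even when $N=2n$. Put $D=\dim L[\beta]$. Consider the subset
\[
\mathcal Z\subset\C^\ell\times\C^n\times\mathbb P^D
\]
of points $(c,\mu,Q^{(1)},\dots,Q^{(D)})$ at which each $Q^{(s)}$ satisfies the divisibility condition and \eqref{char} holds for $\tilde\tau$ on $L[\beta]$.

This set is Zariski closed. The function \eqref{La} is unchanged by rescaling the $Q_k$, and \eqref{char} becomes a polynomial identity after multiplication by denominators that never vanish identically in $v$. Divisibility is a rank condition, since multiplication by a nonzero polynomial is injective.

As $\mathbb P$ is projective, the image of $\mathcal Z$ in $\C^\ell\times\C^n$ is closed. By Theorems \ref{T:known} and \ref{T:fund}, it contains every $(c,\mu)$ with $\mu$ dominant, $f(\mu)\ne0$ and $c$ generic. These points are Zariski dense, so the image is the whole space. The characteristic polynomial on a quotient divides that on $L[\beta]$. This proves \eqref{char} for fundamental sites, all $c$ and all dominant $\mu$.

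\emph{Step 2: arbitrary sites.} Subtracting $\la^{(j)}_N$ from the components of $\la^{(j)}$ and adding it to $c_j$ multiplies $\tau$ and all the $a_k$ by a common scalar function. It does not change the $P_k$. So we may assume that each $\la^{(j)}$ is a partition with $\la^{(j)}_N=0$.

If a partition $\la$ has columns of heights $p_1,p_2,\dots$, then the $Y(\gl_N)$-module $\bigotimes_s(\wedge^{p_s}V)_{c+s-1}$ has the same highest weight as $L(\la)_c$. The irreducible module $L(\la)_c$ is therefore one of its subquotients. Hence $M$ is a subquotient of a chain of fundamental sites with the same $a_k$, $P_k$ and $\nu^0$. By complete reducibility over $\g$, the same holds for the spaces of singular vectors of weight $\nu$. Now \eqref{char} follows from Step 1.

\emph{Step 3: degrees.} Let $Q^{(s)}$ have weight $\nu+\gamma$ with $\gamma\ge0$. Lemma \ref{L:cas} gives $|\nu+\rho+\gamma|=|\nu+\rho|$. If $\nu_n\ge0$, then $(\nu+\rho,\alpha_k)\ge0$ for all $k$. This forces $\gamma=0$.
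\end{proof}

\begin{rmk}
By Proposition \ref{P:fail}, the polynomial solutions in Theorem \ref{T:spec} cannot always be admissible, even for generic $c$. For $\so_{2n}$ and $\nu_n<0$, the symmetry of Section 4.1 gives solutions of known degrees for the reflected chain.
\end{rmk}

\begin{rmk}
We do not prove that every polynomial solution gives an eigenvalue. Nor do we decide whether Bethe vectors span the singular vectors in the cases left by Theorems \ref{T:vec} and \ref{T:fund} and Proposition \ref{P:fail}, such as non-fundamental sites with an $\spp_{2n}$ boundary. Theorem \ref{T:spec} does apply in those cases.
\end{rmk}

\appendix

\section{Reduction of the leading term to $Y(\gl_N)$}

We prove \eqref{w}. The quantum space is $(\wedge^pV)_c$ with trivial boundary, and $t=cx$.

For a configuration with colours $k_1\le\dots\le k_r$ in $\{1,\dots,N-1\}$, the $Y(\gl_N)$ Bethe vector is
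\begin{equation}\label{closed}
\langle k_1,\dots,k_r|\,T_1(t_1)\cdots T_r(t_r)\prod_{a<b}R_{ba}(t_b-t_a)\,|k_1+1,\dots,k_r+1\rangle\cdot e_1\wedge\dots\wedge e_p .
\end{equation}
It is computed in \cite[Corollary 3.4]{TV2}, where the spectral parameter has the opposite sign. The leading term of that formula is a sum over distributions of the roots into chains of consecutive colours. A chain with colours $b,\dots,i-1$ contributes $E_{ib}$ times $\prod_a(t_{a-1}-t_a)^{-1}$, where $t_{b-1}=c$. Chains with larger $b$ act first. On $e_1\wedge\dots\wedge e_p$, a term survives only if no chain starts at $b>p$ and at most one starts at each $b\le p$. So \eqref{closed} equals $c^{-r}\omega+O(c^{-r-1})$.

Now return to \eqref{BV}. The transposed RTT relation
\[
T_a^t(-t_a)\,R^t_{ab}(-t_a-t_b)\,T_b(t_b)=T_b(t_b)\,R^t_{ab}(-t_a-t_b)\,T_a^t(-t_a)
\]
brings the operator in \eqref{BV} to the form
\[
T_1\cdots T_r\ \prod_{a<b}R^t_{ab}\ \,T_1^t\cdots T_r^t\ \prod_{a<b}R_{ba}.
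\]
As in Lemma \ref{L:tree}, its coefficient of $c^{-r}$ is a sum over spanning trees on the site and the $r$ lines. In such a tree, give a line the sign $+$ or $-$ according to whether its path to the site contains an even or an odd number of transposed factors.

The trees that produce a given $\sigma$ are exactly those built from the following factors:
\begin{itemize}
\item $T$ on positive lines and $T^t$ on negative lines;
\item $R$ between lines of equal sign and $R^t$ between lines of opposite sign.
\end{itemize}
Their sum is the coefficient of $c^{-r}$ in the product with all other factors replaced by $1$.

In this product, transpose every negative line. This reverses the order of the factors along the line. It also turns a line of colour $k$ and parameter $t_a$ into one of colour $N-k$ and parameter $-t_a$. A sign $-1$ appears exactly when $\g$ is symplectic and $k=n$.

Let $a_1<\dots<a_i$ be the positive lines and $b_1<\dots<b_j$ the negative ones. After one use of the RTT relation among the negative lines, the product becomes
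\[
T_{a_1}\cdots T_{a_i}\,T_{b_j}\cdots T_{b_1}\ R^{--}R^{-+}R^{++}.
\]
Here $R^{--}$ reverses the order of the negative lines, $R^{-+}$ moves them across the positive lines, and $R^{++}$ reverses the order of the positive lines. The colours increase weakly along the sequence $a_1,\dots,a_i,b_j,\dots,b_1$. By the Yang--Baxter equation, the matrix element is therefore \eqref{closed} for the configuration $\sigma x$. Summing over $\sigma$ gives \eqref{w}.

\end{document}
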